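\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3cm,left=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\widehat{\P}}
\newcommand{\hQ}{\widehat{\Q}}
\newcommand{\tP}{\widetilde{\P}}
\newcommand{\tQ}{\widetilde{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
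\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pinv}{\mathcal{P}_{\textnormal{inv}}}
\newcommand{\Sc}{s^{\textnormal{cross}}}
\newcommand{\Sr}{s^{\textnormal{rel}}}
\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\title{Optimal rates for universal entropy production estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the entropy production of a Gibbs measure with H\"older potential can be estimated from $N$ letters of one signal. The optimal error, in the local minimax sense, is $N^{-\gamma+o(1)}$, where $\gamma$ is given by an explicit variational formula. Unless the potential is very rough, this formula reduces to a scalar equation involving the Gallavotti--Cohen pressure. A single estimator, which uses no knowledge of the source, attains the optimal exponent at every measure and every H\"older regularity. Out of equilibrium, $\gamma$ is always smaller than $1/2$. We also find the optimal exponents for entropy and relative entropy.\\

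\noindent\textbf{MSC2020:} \emph{Primary} 82C05, 62M09; \emph{Secondary} 37D35, 62C20, 94A17.
\end{abstract}

\section{Introduction}

Entropy production measures the irreversibility of a stationary source, and in practice it has to be inferred from a single finite signal. Building on the recurrence-time characterization of entropy~\cite{WZ89,OW93}, Chazottes and Redig~\cite{CR05} showed that for Gibbs measures this can be done by comparing the time at which a prefix reappears with the time at which its reversal appears. Cristadoro, Degli Esposti, Jak\v{s}i\'c and Raqu\'epas~\cite{CDEJR,CDEJRa} proved that this estimator is consistent under general decoupling assumptions, and consistency of the related Ziv--Merhav estimators was extended beyond Markov measures in~\cite{BGPR1,BGPR2}. These results do not say how long a signal is really needed. For an irreversible Gibbs measure, the central limit theorem of~\cite{CR05} shows that recurrence times turn $N$ letters into an error of order $(\log N)^{-1/2}$. To our knowledge, the best achievable rate was not known for entropy production, and for the entropy itself it was known only under strong regularity assumptions; see Remark~\ref{rem-earlier}.

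We solve this problem, at the level of exponents, for all Gibbs measures with H\"older potentials on mixing subshifts of finite type. We construct a universal estimator whose error decays like a power of $N$, and we prove that no estimator achieves a better power. The answer depends on the thermodynamics of the source. Suppose that its memory decays like $\e^{-\beta n}$, with $\beta$ at least a quarter of the topological entropy, and let $e$ be the entropic pressure of the fluctuation theorem. Then the optimal error is
\[
 N^{-\frac{q}{1+q}+o(1)},\qquad\text{where}\quad e(-q)=(1-q)\beta .
\]
For every $\beta>0$, guaranteeing accuracy $\delta$ near a measure $\P$ takes at least $\delta^{-2-\ep(\P)/\beta+o(1)}$ letters. Thus entropy production makes its own measurement more expensive, whatever method is used.

Section~\ref{sec-gibbs} fixes the setting. The main result, Theorem~\ref{main}, is stated in Section~\ref{sec-ep}. In Section~\ref{sec-est} we construct and analyze an estimator of cross entropy, and in Section~\ref{sec-proof} we prove Theorem~\ref{main}. Entropy and relative entropy are treated in Section~\ref{sec-gen}, and examples are given in Section~\ref{sec-ex}. Section~\ref{sec-rem} discusses earlier work and the scope of the results. Three lemmas are proved in the Appendix.

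\section{Entropies and Gibbs measures}\label{sec-gibbs}

Let $\cA$ be a finite alphabet with at least two letters, and let $\Omega\subseteq\cA^{\nn}$ be the subshift of finite type defined by a primitive $0$--$1$ matrix. We denote by $\sigma$ the shift, by $h>0$ its topological entropy, by $\Omega_n$ the set of admissible words of length $n$, and by $\Pinv$ the set of invariant probability measures on $\Omega$. We write $\P(a)$ for the probability of the cylinder $[a]$, and $\P(f)$ for the integral of a function $f$. If $I=\{i,\dots,j\}$ is an interval, then $a_I=a_i^j=a_i\cdots a_j$. Deleting from a word $b$ its last letter, its first letter, or both, gives the words $b^-$, ${}^-b$ and $b^\circ$. The cross entropy, entropy and relative entropy are
\[
 \Sc(\P|\Q):=-\lim_{n\to\infty}\frac1n\sum_{a\in\Omega_n}\P(a)\log\Q(a),\qquad s(\P):=\Sc(\P|\P),\qquad \Sr(\P|\Q):=\Sc(\P|\Q)-s(\P).
\]

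Fix $\beta>0$. For $f:\Omega\to\rr$, let $\var_nf:=\sup\{|f(x)-f(y)|:x_1^n=y_1^n\}$ and
\[
 \|f\|_{(m)}:=\|f\|_\infty+\sup_{n\ge m}\e^{\beta(n-m)}\var_nf,\qquad \|f\|:=\|f\|_{(0)}.
\]
Suppose that $g>0$, that $\|\log g\|<\infty$, and that the transfer operator $\cL f(x):=\sum_{a:\,ax\in\Omega}g(ax)f(ax)$ satisfies $\cL1=1$. Then there is a unique probability measure $\P$ with $\P\cL=\P$. It is invariant and it determines $g=g_\P$. We denote the set of these measures by $\cG_\beta$. They are exactly the Gibbs measures of the potentials $F$ with $\|F\|<\infty$; see~\cite{Bo75,PP90}. The set $\cG_\beta$ is a complete metric space for the distance $\|\log g_\P-\log g_\Q\|$, and we put $\cG_{\beta,K}:=\{\P\in\cG_\beta:\|\log g_\P\|\le K\}$.

We use the following standard facts about $\P\in\cG_{\beta,K}$. The positive constants $C,c$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\Omega,\beta,K$. For the uniformity in (G1), see~\cite[Theorem~2.1]{St17}.

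\begin{description}
\item[(G1)] $\|\cL^nf-\P(f)\|\le C\e^{-cn}\|f\|$, and $\var_l\cL^nf\le\var_{n+l}f+C\e^{-\beta l}\|f\|_\infty$ for $l\ge1$.

\item[(G2)] $\P(x_1^n)\asymp\prod_{i=0}^{n-1}g(\sigma^ix)$ and $\e^{-Cn}\le\P(x_1^n)\le C\e^{-cn}$. Hence $\P(ab)\asymp\P(a)\P(b)$ if $ab$ is admissible, and the \emph{upper-decoupling} bound $\P(ab)\le C\P(a)\P(b)$ holds for all words. For $\mu\in\Pinv$ we have $\Sc(\mu|\P)=-\mu(\log g)$, and $\Sr(\mu|\P)>0$ unless $\mu=\P$.

\item[(G3)] For $a\in\Omega_n$ we have $\|\cL^n\one_{[a]}\|\le C\P(a)$, and so $\cL^{n+l}\one_{[a]}=\P(a)(1+O(\e^{-cl}))$ for $l\ge0$. Summing covariances, $\Var(\frac1n\sum_{i<n}f\circ\sigma^i)\le Ck\,\P(f^2)/n$ whenever $f$ depends only on $x_1^k$.

\item[(G4)] The quotient $\P(x_1^n)/\P(x_2^n)$ is an average of $g$ over $[x_1^n]$ for $n\ge2$. Therefore, for admissible $b$,
\begin{equation}\label{crossratio}
 \log\frac{\P(x_1^n)}{\P(x_2^n)}=\log g(x)+O(\e^{-\beta n}),\qquad
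 \log\frac{\P(b)\P(b^\circ)}{\P(b^-)\P({}^-b)}=O(\e^{-\beta|b|}).
\end{equation}

\item[(G5)] For $\P_0,\P_1\in\cG_\beta$ and $t\in[0,1]$, the function $(1-t)\Sr(\,\cdot\,|\P_0)+t\Sr(\,\cdot\,|\P_1)$ has a unique minimizer $\P_t$, which lies in $\cG_\beta$. The maps $t\mapsto\log g_{\P_t}$ and $t\mapsto\P_t$ are real analytic for $\|\cdot\|$ and its dual norm, respectively~\cite[Chapters~3--4]{PP90}. We call $(\P_t)$ the \emph{analytic path} from $\P_0$ to $\P_1$.
\end{description}
The operator $\cR_\P f:=\sum_{n\ge0}(\cL_\P^nf-\P(f))$ satisfies $(1-\cL_\P)\cR_\P f=f-\P(f)$, whence
\begin{equation}\label{resolvent}
 \Q(f)-\P(f)=\Q\big((\cL_\Q-\cL_\P)\cR_\P f\big).
\end{equation}
In particular, convergence in $\cG_\beta$ implies weak convergence.

\section{Entropy production}\label{sec-ep}

Let $\theta$ be an involution of $\cA$. The reversal of $a=a_1\cdots a_n$ is $\widehat a:=\theta(a_n)\cdots\theta(a_1)$, the reversal of $\P$ is given by $\hP(a):=\P(\widehat a)$, and the \emph{entropy production} is $\ep(\P):=\Sr(\P|\hP)$. Whenever reversals are involved, we assume that they preserve admissibility, since otherwise $\ep=\infty$ on $\cG_\beta$. The second estimate in~\eqref{crossratio} is invariant under reversal, so $\log(\hP(x_1^n)/\hP(x_2^n))$ converges uniformly at the rate $\e^{-\beta n}$. Hence $\hP\in\cG_{\beta,C}$ if $\P\in\cG_{\beta,K}$. Moreover,
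\begin{equation}\label{epformula}
 \ep(\P)=\Sr(\hP|\P)=\P(\log g_\P)-\hP(\log g_\P)
\end{equation}
is continuous on $\cG_\beta$ and vanishes exactly when $\P$ is \emph{reversible}, that is, when $\P=\hP$.

\begin{definition}
For $\P,\Q\in\cG_\beta$,
\begin{equation}\label{gamma}
 \gamma_\beta(\P|\Q):=\inf_{j\in\nn}\ \inf_{\mu\in\Pinv}\ \frac{j\beta+\Sr(\mu|\P)}{2\beta+\Sr(\mu|\Q)+(1-\frac1j)s(\mu)},
 \qquad \gamma_\beta(\P):=\gamma_\beta(\P|\hP).
\end{equation}
\end{definition}

An \emph{estimator} is a sequence of functions $T_N:\cA^N\to\rr$, evaluated at the prefixes $x_1^N$ of the signal. Our main result is the following.

\begin{theorem}\label{main}
There is an estimator $(E_N)$, depending only on $\cA$ and $\theta$, such that the following hold for every $\Omega$ as above and all $\beta,\epsilon>0$.
\begin{enumerate}
\item[i.] For every $K$ and all $N$ large enough,
\[
 \sup_{\P\in\cG_{\beta,K}}\P\left(|E_N-\ep(\P)|>N^{-\gamma_\beta(\P)+\epsilon}\right)\le\e^{-\sqrt{\log N}}.
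\]
Moreover, for every $\P\in\cG_\beta$, we have $|E_N-\ep(\P)|\le N^{-\gamma_\beta(\P)+\epsilon}$ eventually, $\P$-almost surely.
\item[ii.] For every $\P\in\cG_\beta$, every neighbourhood $\mathcal U$ of $\P$ in $\cG_\beta$, and every estimator $(T_N)$,
\[
 \liminf_{N\to\infty}\ \sup_{\Q\in\mathcal U}\ \Q\left(|T_N-\ep(\Q)|>N^{-\gamma_\beta(\P)-\epsilon}\right)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

The estimator in Part~ii may depend on $\Omega$, $\beta$, $\P$ and $\mathcal U$. Universality therefore costs nothing in the exponent.

\begin{remark}
Informally, \eqref{gamma} arises as follows. The H\"older condition allows a change of size $\e^{-\beta k}$ in the transition probabilities of $\hP$ at the $\mu$-typical words of length $k$. The effect of order $j$ of this change on the entropy production decays exponentially in $k$, at the rate given by the numerator. The length of signal needed to detect it grows at the rate given by the denominator.
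\end{remark}

We record some properties of the exponents. They are positive. They are also continuous, because the numerator and denominator in~\eqref{gamma} are at least $\beta$ and depend continuously on the measures, uniformly in $j$ and $\mu$; here we use $\Sr(\mu|\hP)=\Sr(\widehat\mu|\P)$. Replacing $\mu$ with $\widehat\mu$ preserves $s(\mu)$ and exchanges $\Sr(\mu|\P)$ and $\Sr(\mu|\hP)$. We may thus put the smaller of the two in the numerator, and so
\begin{equation}\label{compare}
 \gamma_\beta(\P)=\gamma_\beta(\hP|\P)\le\gamma_\beta(\P|\P)\le\tfrac12 .
\end{equation}
With $s=s(\mu)$, $v=\Sc(\mu|\P)$ and $u=\Sc(\mu|\Q)$, the quotient in~\eqref{gamma} is at least $\gamma$ if and only if
\begin{equation}\label{Gamma}
 \Gamma_j:=(1-\gamma/j)s-v+\gamma u-(j-2\gamma)\beta\le0 .
\end{equation}
Since $\Gamma_j-\Gamma_1=(j-1)(\gamma s/j-\beta)$,
\begin{equation}\label{jone}
 \Gamma_j\le\Gamma_1\qquad\text{whenever }\gamma\le\tfrac12\text{ and }s\le2j\beta .
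\end{equation}
Finally, the entropic pressure of the fluctuation theorem~\cite{GC95,LS99} is, by the variational principle,
\[
 e(\alpha):=\lim_{n\to\infty}\frac1n\log\sum_{a\in\Omega_n}\P(a)^{1-\alpha}\hP(a)^\alpha=-\inf_{\mu\in\Pinv}\big[(1-\alpha)\Sr(\mu|\P)+\alpha\Sr(\mu|\hP)\big].
\]

\begin{corollary}\label{cor-pressure}
For every $\P\in\cG_\beta$,
\[
 \gamma_\beta(\P)\le\frac{\beta}{2\beta+\ep(\P)} .
\]
If $\beta\ge h/4$, then $\gamma_\beta(\P)=q/(1+q)$, where $q$ is the unique solution in $(0,1]$ of $e(-q)=(1-q)\beta$.
\end{corollary}

\begin{proof}
For the inequality, take $j=1$ and $\mu=\P$. If $\beta\ge h/4$, then only $j=1$ matters, by~\eqref{jone}. For $\gamma=q/(1+q)$ we have $(1+q)\sup_\mu\Gamma_1=e(-q)-(1-q)\beta$. Since $e$ is convex and $e(0)=e(1)=0$, this expression is continuous and strictly increasing in $q\in[0,1]$, negative at $0$, and nonnegative at $1$.
\end{proof}

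The lower bound also holds at individual measures, outside a small set.

\begin{corollary}\label{cor-generic}
Let $(T_N)$ be any estimator. The set of $\P\in\cG_\beta$ such that $\P(|T_N-\ep(\P)|>N^{-\gamma_\beta(\P)-\epsilon})\to0$ for some $\epsilon>0$ is meagre in $\cG_\beta$.
\end{corollary}

\begin{proof}
It is contained in the union over $m\in\nn$ of the sets on which this probability, with $\epsilon=1/m$, is at most $1/3$ for all $N\ge m$. These sets are closed because the probability is lower semicontinuous in $\P$. They have empty interior by Theorem~\ref{main}.ii and the continuity of $\gamma_\beta$.
\end{proof}

\section{Cumulants and cross entropy}\label{sec-est}

Part~i of Theorem~\ref{main} will follow from a result on two independent signals.

\begin{theorem}\label{cross}
There are functions $H_N:\cA^N\times\cA^N\to\rr$, depending only on $\cA$, with the following property. If $\P,\Q\in\cG_{\beta,K}$, $\epsilon>0$ and $N\ge N_0(\Omega,\beta,K,\epsilon)$, then
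\[
 (\P\times\Q)\left(|H_N(x_1^N,y_1^N)-\Sc(\P|\Q)|>N^{-\gamma+\epsilon}\right)\le\e^{-(\log N)^{3/4}},
\]
where $\gamma=\min\{\gamma_\beta(\P|\Q),\gamma_\beta(\P|\P)\}$.
\end{theorem}

The optimal rate involves words so long that most of them never occur in the signal, so one cannot take logarithms of their frequencies. We expand the cross entropy around a Markov approximation, in variables that decay with the length of the word and can be estimated almost without bias. We then keep only the groups of terms that stand out from their own noise.

The variables are defined as follows. Let $\rho$ be a function on the admissible words of length at most $k$, equal to $1$ on the empty word. Put $\delta(b):=\rho(b)-1$ if $|b|=1$, and $\delta(b):=\rho(b)-\rho(b^-)-\rho({}^-b)+\rho(b^\circ)$ if $|b|\ge2$. The \emph{cumulants} of $\rho$ are
\begin{equation}\label{kappa}
 \kappa(b):=\sum_{r\ge1}(-1)^{r-1}\sum_{\substack{I_1<\dots<I_r\\ 1\in I_1,\ |b|\in I_r}}\delta(b_{I_1})\cdots\delta(b_{I_r}),
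\end{equation}
where $I_1<\dots<I_r$ are disjoint nonempty subintervals of $\{1,\dots,|b|\}$, listed from left to right. For variables $t=(t_I)$ indexed by the nonempty subintervals of $\{1,\dots,m\}$, let
\[
 Z_m(t):=1+\sum_{r\ge1}\sum_{I_1<\dots<I_r}t_{I_1}\cdots t_{I_r}.
\]

\begin{lemma}\label{lem-cum}
The function $\kappa$ is the only one such that $\rho(a)=Z_{|a|}\big((\kappa(a_I))_I\big)$ for all $a$.
\end{lemma}

The next lemma converts sets of words into invariant measures. Both lemmas are proved in the Appendix.

\begin{lemma}\label{lem-words}
For every nonempty $D\subseteq\Omega_n$ there is $\mu\in\Pinv$ such that $ns(\mu)=\log|D|+O(1)$ and $n\Sc(\mu|\nu)=-|D|^{-1}\sum_{a\in D}\log\nu(a)+O(1)$ for all $\nu\in\cG_{\beta,K}$.
\end{lemma}

\paragraph{Construction of $H_N$.} Let
\[
 J=\lceil(\log N)^{1/3}\rceil,\qquad \ell=\lceil(\log N)^{3/4}\rceil,\qquad k=\lceil(\log N)^2\rceil,\qquad M=\e^{\ell}.
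\]
Take $J^2+1$ consecutive blocks of length $n=\lfloor N/(J^2+1)\rfloor$ from $x_1^N$. The \emph{frequency} in a block of a word of length at most $k$ is the fraction of the first $n-k$ positions at which it starts. Let $\tP(b)$ be the frequency of $b$ in the first block if $|b|\le\ell$, and extend it to longer words by
\begin{equation}\label{pilot}
 \tP(b):=\tP({}^-b)\,\tP(b_1^\ell)/\tP(b_2^\ell),
\end{equation}
with the value $0$ if the denominator vanishes. Label the other blocks by $(i,l)\in\{1,\dots,J\}^2$. Let $\rho^{(i,l)}(b)$ be the frequency of $b$ in block $(i,l)$ divided by $\tP(b)$, and let $\delta^{(i,l)}$ be the associated function $\delta$. Define $\kappa_\P^{(i)}$ by keeping only the terms $r\le J$ in~\eqref{kappa} and using $\delta^{(i,l)}$ in the $l$-th factor. Construct $\tQ$ and $\kappa^{(i)}_\Q$ from $y_1^N$ in the same way. In this construction, $\P$ and $\Q$ are only labels for the two signals.

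Let $m\in\{k-1,k\}$. For $a\in\cA^m$ with $\tP(a)>0$, write the Taylor polynomial of degree $J$ at the origin of
\begin{equation}\label{taylor}
 (t,t')\longmapsto-\tP(a)Z_m(t)\log\big(\tQ(a)Z_m(t')\big)
\end{equation}
as $\sum_\pi w_\pi(a)\pi(t,t')$, where $\pi$ runs over the monomials. Record a monomial of degree $r$ as a list $(I_i,\nu_i)_{i\le r}$, with $\nu_i=\P$ for a factor $t_{I_i}$ and $\nu_i=\Q$ for a factor $t'_{I_i}$. The ends of the intervals $I_i$ cut $\{1,\dots,m\}$ into at most $2J+1$ \emph{segments} $U$. Partition the words $a$ into \emph{classes} according to the values of $\lfloor\log\tP(a_U)\rfloor$ and $\lfloor\log\tQ(a_U)\rfloor$ on all segments. For each $\pi$ and each of its classes $\cC$, set
\[
 X_{\pi,\cC}:=\sum_{a\in\cC}w_\pi(a)\prod_{i=1}^r\kappa^{(i)}_{\nu_i}(a_{I_i}),\qquad
 V_{\pi,\cC}:=\max_{\emptyset\ne S\subseteq\{1,\dots,r\}}N^{-|S|}\sum_{b=(b_i)_{i\in S}}\frac{\big(\sum_{a\in\cC(b)}\tP(a)\big)^2}{\prod_{i\in S}\widetilde\nu_i(b_i)} .
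\]
Here $\cC(b):=\{a\in\cC:a_{I_i}=b_i\text{ for all }i\in S\}$, only tuples with $\cC(b)\neq\emptyset$ are counted, and $V_{\pi,\cC}=0$ if $r=0$. Finally,
\[
 H^{(m)}:=\sum_{\pi,\cC}X_{\pi,\cC}\,\one\big\{|X_{\pi,\cC}|\ge2MV_{\pi,\cC}^{1/2}\big\},\qquad H_N:=H^{(k)}-H^{(k-1)} .
\]
If any of these operations is undefined, we put $H_N:=0$.

\begin{proof}[Proof of Theorem~\ref{cross}]
Fix $\beta'\in(0,\beta)$ and let $\gamma'$ be defined like $\gamma$, with $\beta'$ in place of $\beta$. Since $\gamma'\ge\gamma\beta'/\beta$, it suffices to bound the error by $N^{-\gamma'+o(1)}$. All estimates are for large $N$ and are uniform over $\cG_{\beta,K}$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. Note that $M=N^{o(1)}$, that $k^{CJ^2}=M^{o(1)}$, and that $M^{-cJ}$ and $\e^{-ck}$ are negligible. Statements about $\P$ apply equally to $\Q$.

\begin{description}
\item[Step 1: Reduction.] By upper decoupling, the joint law of the blocks is at most $C^{2J^2}=M^{o(1)}$ times the product of their laws. We may therefore assume that the blocks are independent, provided that we bound the probability of failure by $M^{-2+o(1)}$.

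By (G2), (G3) and Chebyshev's inequality, $|\tP(b)/\P(b)-1|\le N^{-1/4}$ for all admissible $b$ with $|b|\le\ell$, except with probability $N^{-1/2+o(1)}$. We condition on first blocks for which this holds in both signals. Then $\tP$ is positive exactly on the admissible words. By~\eqref{crossratio} and~\eqref{pilot}, the function $\rho:=\P/\tP$ satisfies
\begin{equation}\label{rhosmall}
 |\log\rho(a)|\le Ck(\e^{-\beta\ell}+N^{-1/4})\le M^{-c},\qquad |a|\le k .
\end{equation}
There are at most $(2k^2+1)^J(Ck)^{4J+2}=M^{o(1)}$ pairs $(\pi,\cC)$.

\item[Step 2: The expansion.] Let $\kappa_\P$ denote the cumulants of $\rho$. We claim that
\begin{equation}\label{decay}
 |\kappa_\P(b)|\le\e^{-\beta'|b|},\qquad |b|\le k .
\end{equation}
Define $f$ by $1+f(b)=\rho(b)$ if $|b|=1$, and by $1+f(b)=\rho(b)\rho(b^\circ)/(\rho(b^-)\rho({}^-b))$ otherwise. If $|b|\le\ell$, then $|f(b)|\le CN^{-1/4}$. If $|b|>\ell$, the factors $\tP$ cancel by~\eqref{pilot}, and $|f(b)|\le C\e^{-\beta|b|}$ by~\eqref{crossratio}. In both cases $|f(b)|\le\e^{-\beta'|b|}/(2k^2)$.

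Telescoping gives $\rho(a)=\prod_I(1+f(a_I))$. Expand this product and split each family of intervals into the connected components of its intersection graph. The uniqueness in Lemma~\ref{lem-cum} shows that $\kappa_\P(b)$ is the sum of $\prod_{I\in\mathcal I}f(b_I)$ over the connected families $\mathcal I$ with union $\{1,\dots,|b|\}$. The lengths in such a family add up to at least $|b|$. Hence $|\kappa_\P(b)|\le\e^{-\beta'|b|}[(1+\frac1{2k^2})^{k^2}-1]$, which proves~\eqref{decay}.

By~\eqref{rhosmall}, the $r$-th term of~\eqref{kappa} is at most $(Ck^2M^{-c})^r$ in absolute value. So $|\kappa_\P|\le M^{-c}$ with a smaller $c$, and $\E\kappa_\P^{(i)}-\kappa_\P$ is negligible. On the complex polydisc of radius $1/(4k^2)$ we have $|Z_m-1|\le\e^{1/4}-1$, so the function~\eqref{taylor} is holomorphic there and bounded by $Ck\P(a)$. Cauchy's estimates give $|w_\pi(a)|\le M^{o(1)}\P(a)$. They also bound the Taylor remainder at $t_I=\kappa_\P(a_I)$, $t'_I=\kappa_\Q(a_I)$ by $Ck(4k^2M^{-c})^J\P(a)$. The value of~\eqref{taylor} at this point is $-\P(a)\log\Q(a)$, by Lemma~\ref{lem-cum}. Therefore the numbers
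\[
 B_{\pi,\cC}:=\sum_{a\in\cC}w_\pi(a)\prod_{i=1}^r\kappa_{\nu_i}(a_{I_i})
\]
satisfy, up to negligible errors,
\begin{equation}\label{means}
 \E X_{\pi,\cC}=B_{\pi,\cC},\qquad \sum_{\pi,\cC}B_{\pi,\cC}=-\sum_{a\in\Omega_m}\P(a)\log\Q(a).
\end{equation}
By~\eqref{crossratio}, the value of the last expression for $m=k$ minus its value for $m=k-1$ is $\Sc(\P|\Q)+O(\e^{-\beta k})$.

\item[Step 3: The variance.] Call a random function $Y$ on words \emph{$(\eta,\nu)$-controlled} if $|\E Y|\le1$ and
\[
 \Var\sum_{b\in\Omega_p}\varphi(b)Y(b)\le\eta\sum_{b\in\Omega_p}\varphi(b)^2/\nu(b)
\]
for all $p\le k$ and all real $\varphi$. If $Y_1,\dots,Y_r$ are independent and $Y_i$ is $(\eta,\nu_i)$-controlled, then for any intervals $I_i\subseteq\{1,\dots,p\}$,
\begin{equation}\label{tensor}
 \Var\sum_{a\in\Omega_p}\varphi(a)\prod_{i=1}^rY_i(a_{I_i})\le\sum_{S\ne\emptyset}\eta^{|S|}\sum_{(b_i)_{i\in S}}\frac{\big(\sum_{a:\,a_{I_i}=b_i\ \forall i\in S}|\varphi(a)|\big)^2}{\prod_{i\in S}\nu_i(b_i)} .
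\end{equation}
Indeed, write each $Y_i$ as its mean plus a centred part, and expand according to the set $S$ of centred factors. Different sets $S$ give orthogonal terms. The covariance matrix of the product of the centred factors is the tensor product of their covariance matrices, each of which is at most $\eta\operatorname{diag}(1/\nu_i)$.

Suppose that the intervals are disjoint and that all $\nu_i$ equal $\P$. By upper decoupling, the words in the inner sum have total probability at most $C^{|S|}\prod_{i\in S}\P(b_i)$. By the Cauchy--Schwarz inequality, \eqref{tensor} is then at most
\begin{equation}\label{disjoint}
 \sum_{S\neq\emptyset}(C\eta)^{|S|}\sum_{a\in\Omega_p}\varphi(a)^2/\P(a).
\end{equation}
By (G3) and~\eqref{rhosmall}, $\rho^{(i,l)}-1$ is $(M^{o(1)}/N,\P)$-controlled. So is $\delta^{(i,l)}$, by~\eqref{disjoint} with $r=1$. So is $\kappa^{(i)}_\P$, by~\eqref{disjoint} applied to each of its at most $Jk^{2J}$ terms. A last application of~\eqref{tensor} gives $\Var X_{\pi,\cC}\le M^{o(1)}V_{\pi,\cC}$. Hence, except with probability $M^{-2+o(1)}$,
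\begin{equation}\label{good}
 |X_{\pi,\cC}-\E X_{\pi,\cC}|\le MV_{\pi,\cC}^{1/2}\qquad\text{for all }m,\pi,\cC .
\end{equation}

\item[Step 4: The key estimate.] We show that each term is either small or well estimated:
\begin{equation}\label{key}
 \min\big\{|B_{\pi,\cC}|,\,V_{\pi,\cC}^{1/2}\big\}\le M^{o(1)}N^{-\gamma'} .
\end{equation}
We may assume that $r\ge1$. Let $S$ attain the maximum in $V_{\pi,\cC}$. For a segment $U$, let $j_U$ be the number of $i\in S$ with $U\subseteq I_i$, and let $D_U:=\{a_U:a\in\cC\}$. By the definition of the classes, there are numbers $p_U,q_U$ such that $\P\asymp p_U$ and $\Q\asymp q_U$ on $D_U$. In particular, $|D_U|p_U\le C$. We factorize all probabilities over the segments by (G2), and we use~\eqref{decay} for $i\in S$ and $|\kappa_{\nu_i}|\le1$ for $i\notin S$. A tuple $(b_i)_{i\in S}$ amounts to a choice of $a_U$ for the segments with $j_U\ge1$. Summing over the other segments, we get
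\begin{align*}
 |B_{\pi,\cC}|&\le M^{o(1)}\prod_{U:\,j_U\ge1}|D_U|\,p_U\,\e^{-\beta'j_U|U|},\\
 V_{\pi,\cC}&\le M^{o(1)}N^{-|S|}\prod_{U:\,j_U\ge1}|D_U|\,p_U^2\,\min\{p_U,q_U\}^{-j_U}.
\end{align*}
Put $\alpha:=2\gamma'/|S|\le1$ and $\gamma_U:=\alpha j_U/2\le\gamma'$. The minimum in~\eqref{key} is at most
\[
 |B_{\pi,\cC}|^{1-\alpha}V_{\pi,\cC}^{\alpha/2}\le M^{o(1)}N^{-\gamma'}\prod_{U:\,j_U\ge1}|D_U|^{1-\gamma_U/j_U}\,p_U\,\min\{p_U,q_U\}^{-\gamma_U}\,\e^{-(j_U-2\gamma_U)\beta'|U|}.
\]
Let $\mu$ be the measure that Lemma~\ref{lem-words} associates with $D_U$, and let $s,v,u$ be as in~\eqref{Gamma}. The logarithm of the factor indexed by $U$ is
\[
 |U|\big[(1-\gamma_U/j_U)s-v+\gamma_U\max\{u,v\}-(j_U-2\gamma_U)\beta'\big]+O(1).
\]
The bracket is nonpositive by~\eqref{Gamma}, because $\gamma_U$ exceeds neither $\gamma_{\beta'}(\P|\Q)$ nor $\gamma_{\beta'}(\P|\P)$. The product is thus at most $C^{2J+1}$, and~\eqref{key} follows.

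\item[Step 5: Conclusion.] Assume~\eqref{good} and drop the subscripts. If a term is kept, then $|X-\E X|\le MV^{1/2}\le|\E X|$. If it is discarded, then $|\E X|\le3MV^{1/2}$. Either way, its contribution to $H^{(m)}$ differs from $\E X$ by at most $3\min\{|\E X|,MV^{1/2}\}$. Summing over the $M^{o(1)}$ terms and using~\eqref{means} and~\eqref{key}, we obtain $|H_N-\Sc(\P|\Q)|\le M^{1+o(1)}N^{-\gamma'}$. \qedhere
\end{description}
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

\paragraph{Part i.} Let $N'$ be the largest power of $2$ with $2N'\le N$, let $x'=x_1^{N'}$ and $x''=x_{N'+1}^{2N'}$, and define
\[
 E_N:=H_{N'}(x',\widehat{x''})-H_{N'}(x',x''),\qquad E_1:=0 .
\]
By upper decoupling, the laws of $(x',\widehat{x''})$ and $(x',x'')$ are at most $C$ times the corresponding marginals of $\P\times\hP$ and $\P\times\P$. Theorem~\ref{cross} and~\eqref{compare} give the first assertion. Since $E_N$ changes only at powers of $2$, the second follows from the Borel--Cantelli lemma.

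\paragraph{Part ii.} We need the response of a Gibbs measure to a perturbation at a single word. The proof of the next lemma is in the Appendix. From now on, constants may depend on $j$, and $k$ and $n$ are no longer those of Section~\ref{sec-est}. A word $w\in\Omega_k$ has \emph{period} $p<k$ if $w_1^{k-p}=w_{p+1}^k$.

\begin{lemma}\label{lem-response}
Let $j\in\nn$ and $w\in\Omega_k$, and let $a\ne b$ be letters with $aw,bw$ admissible. Let $\Q_t\in\cG_{\beta,K}$, for $|t|\le\zeta\le1$, satisfy $g_{\Q_t}=g_{\Q_0}+t\chi_w$, where $\chi_w:=\one_{[aw]}-\one_{[bw]}$. Define $\cT$ by $t\cT=(\cL_{\Q_t}-\cL_{\Q_0})\cR_{\Q_0}$, and let $\|f\|_{(k+1)}\le1$.
\begin{enumerate}
\item[a.] For $i\ge1$, the function $\cT^if$ vanishes outside $[w]$ and $\|\cT^if\|_{(k+1)}\le(Ck)^i$. Moreover,
\begin{equation}\label{dyson}
 \Q_t(f)=\sum_{i=0}^jt^i\,\Q_0(\cT^if)+t^{j+1}\Q_t(\cT^{j+1}f).
\end{equation}
\item[b.] Both $\Q_t(f)-\Q_0(f)$ and $\hQ_t(f)-\hQ_0(f)$ have the form $\sum_{i=1}^jd_it^i+d(t)t^{j+1}$, where $|d_i|$ and $|d(t)|$ are at most $Ck^{j+1}\sup_t\Q_t(w)$.
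\item[c.] If $w$ has no period $p\le k/2$ and $f$ vanishes outside $[w]$, then $\|\cT f\|_\infty\le C\e^{-ck}$.
\end{enumerate}
\end{lemma}

We construct two random perturbations of $\P$ which have different entropy productions but produce almost the same signal.

\begin{description}
\item[Step 1: Reduction.] Put $\gamma=\gamma_\beta(\P)+\epsilon$. We may move $\P$ within the interior of $\mathcal U$, and we may decrease $\gamma$, as long as $\gamma>\gamma_\beta(\P)$.

Irreversible measures are dense in $\cG_\beta$. Indeed, if the invariant measure on the orbit of a point $x$ of period $n$ is reversible, then $x_i=\theta(x_{m-i})$ for some $m$ and all $i$, with indices modulo $n$. There are at most $n|\Omega_{\lfloor n/2\rfloor+1}|$ such points, out of $\asymp\e^{nh}$ for large $n$. So some $\mu\in\Pinv$ is irreversible. If $\P$ is reversible, a Markov approximation of high order of $\frac12(\mu+\P)$ is an irreversible element of $\cG_\beta$. The analytic path from $\P$ to this element contains only finitely many reversible measures.

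We may thus assume that $\P\ne\hP$ and, by Corollary~\ref{cor-pressure}, that $\gamma<1/2$. By~\eqref{compare}, there are $j$ and $\mu$ such that $\Gamma_j>0$, where now
\[
 s=s(\mu),\qquad u=\Sc(\mu|\P),\qquad v=\Sc(\mu|\hP).
\]
By~\eqref{jone}, we may take $j=1$ unless $s>2j\beta$. Passing to $\widehat\mu$ if necessary, we have $u\ge v$. Mix $\mu$ with a small multiple of $\hP$, and then replace it with a Markov approximation of high order. This makes $\mu$ ergodic and gives
\begin{equation}\label{strict}
 \Gamma_j>0,\qquad u>v,\qquad s>0,\qquad\text{and}\quad s>2j\beta\ \text{ if }j\ge2 .
\end{equation}
These inequalities survive a further small change of $\P$. We use this freedom to find $z\in\Omega$ and letters $a\ne b$ with $az,bz\in\Omega$ and
\begin{equation}\label{nondeg}
 \Delta_\P(z):=(-1)^j\frac{g_{\hP}(az)}{g_\P(az)^j}+\frac{g_{\hP}(bz)}{g_\P(bz)^j}\ne0 .
\end{equation}
Points with two preimages exist because $h>0$, which settles the case of even $j$. For odd $j$, failure means that $g_{\hP}/g_\P^j$ is a function of $\sigma x$. If $j=1$, normalization then gives $\P=\hP$, which is excluded. If $j\ge3$ and failure occurs for both $\P$ and $\hP$, then $g_\P^{1-j^2}$ and $g_{\hP}^{1-j^2}$ are functions of $\sigma x$, and normalization again gives $\P=\hP$. So~\eqref{nondeg} can be achieved at one end of the analytic path from $\P$ to $\hP$. The reversal of this path is also an analytic path, so $\Delta_{\P_t}(z)$ is analytic in $t$, and it is nonzero for arbitrarily small $t$.

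Fix a prefix $z_1^p$, with $p\ge1$, such that $\Delta_\P$ has constant sign and is bounded away from zero on $[z_1^p]$.

\item[Step 2: The perturbations.] Since $\Gamma_j>0$, we can choose $\tau$ with
\begin{equation}\label{tau}
 (j\beta+v-s)/\gamma<\tau<2\beta+u-s/j .
\end{equation}
Choose a perfect square $k=n^2$ with $N=\e^{k\tau+o(k)}$. Take $\mu$-typical words, as given by the Birkhoff and Shannon--McMillan--Breiman theorems, and add the prefix $z_1^p$ and connecting words of fixed length. This yields a set $W\subseteq\Omega_n$ of $\e^{ns+o(n)}$ words which begin with $z_1^p$, can be concatenated freely, and have probability $\e^{-nu+o(n)}$ under $\P$ and $\e^{-nv+o(n)}$ under $\hP$, uniformly.

Let $\cS$ be the set of words in $W^n$ with no period at most $k-n$. A word of $W^n$ with period $p'$ is determined by its first $\lceil p'/n\rceil$ blocks, so at most $2n|W|^{n-1}=o(|W|^n)$ words are excluded. By (G2), uniformly in $w\in\cS$,
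\begin{equation}\label{S}
 |\cS|=\e^{ks+o(k)},\qquad \P(w)=\e^{-ku+o(k)},\qquad \hP(w)=\e^{-kv+o(k)} .
\end{equation}
Let $\zeta:=\e^{-\beta k}/k$. For $\xi\in[-1,1]^{\cS}$, define $\P_\xi$ by
\[
 g_{\P_\xi}:=g_\P+\zeta\sum_{w\in\cS}\xi_w\chi_w .
\]
Then $\|\log g_{\P_\xi}-\log g_\P\|=O(1/k)$, so for large $N$ all the measures $\P_\xi$ lie in $\mathcal U$ and in a fixed $\cG_{\beta,K}$. By (G2), $\P_\xi\asymp\P$ on words of length at most $k$. By~\eqref{resolvent}, $\P_\xi\to\P$ weakly, and the first estimate in~\eqref{crossratio} then shows that $\|g_{\hP_\xi}-g_{\hP}\|_\infty\to0$. All of this is uniform in $\xi$.

Let $\omega_0$ and $\omega_1$ be the probability measures that give mass $2^{1-j}\binom ji$ to the point $i/j$, for even and odd $i\in\{0,\dots,j\}$ respectively. Their difference is a finite difference of order $j$. So their moments of order less than $j$ agree, and their moments of order $j$ differ. Under \emph{hypothesis} $\iota\in\{0,1\}$, the $\xi_w$ are independent with law $\omega_\iota$.

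\item[Step 3: The entropy productions are separated.] Fix $w\in\cS$ and all coordinates of $\xi$ except $\xi_w$, and write $\Q_t=\P_\xi$ with $t=\zeta\xi_w$. We have
\[
 \log g_{\Q_t}=\log g_{\Q_0}-\sum_{i=1}^jt^i\phi_i+O(|t|^{j+1}|\chi_w|),\qquad \phi_i:=\frac1i\left(-\frac{\chi_w}{g_{\Q_0}}\right)^i,
\]
and $\|\phi_i\|_{(k+1)}\le C$. Insert this in~\eqref{epformula} and apply Lemma~\ref{lem-response}.b to $\log g_{\Q_0}$ and to the $\phi_i$. Since $u>v$, we have $k^{j+1}\P(w)=o(\hP(w))$, and therefore
\begin{equation}\label{expansion}
 \ep(\Q_t)=\ep(\Q_0)+\sum_{i=1}^jc_it^i+O\big(|t|^{j+1}\hP(w)\big),\qquad c_i=\hQ_0(\phi_i)+o(\hP(w)).
\end{equation}
Thus $|c_i|\le C\hP(w)$. Moreover, $\hQ_0(\phi_j)=\frac1j\hQ_0(\one_{[w]}\Delta_{\Q_0})$, and $\Delta_{\Q_0}\to\Delta_\P$ uniformly. Hence $|c_j|\ge c\hP(w)$, and the sign of $c_j$ depends neither on $w$ nor on the other coordinates.

Let $F_\iota$ be the mean of $\ep(\P_\xi)$ under hypothesis $\iota$. Change the laws of the coordinates from $\omega_0$ to $\omega_1$ one at a time. By~\eqref{expansion}, \eqref{S} and~\eqref{tau},
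\begin{equation}\label{gap}
 |F_0-F_1|\ge c\,\zeta^j\sum_{w\in\cS}\hP(w)=\e^{-k(j\beta+v-s)+o(k)},\qquad\text{so that}\quad N^\gamma|F_0-F_1|\to\infty .
\end{equation}
If $j=1$, then $\xi$ is deterministic under each hypothesis. If $j\ge2$, the Efron--Stein inequality gives
\[
 \Var\ep(\P_\xi)\le C\zeta^2\sum_{w\in\cS}\hP(w)^2\le\e^{-k(s-2(j-1)\beta)+o(k)}|F_0-F_1|^2 ,
\]
and $s>2j\beta$. In both cases, under hypothesis $\iota$, we have $|\ep(\P_\xi)-F_\iota|\le\frac14|F_0-F_1|$ with probability tending to $1$.

\item[Step 4: The signals are indistinguishable.] Given $\xi$, let $(Y_t)_{t=0}^{2N}$ be the Markov chain on $\Omega$ with $Y_0=z$ and transition operator $\cL_{\P_\xi}$. Each step adds one letter on the left. By (G3), the law of the first $N$ letters of $Y_{2N}$ is within $C\e^{-cN}$, in total variation, of the $N$-th marginal of $\P_\xi$. Let $\mathcal D$ be the Kullback--Leibler divergence between the laws of the whole path under the two hypotheses. We show that $\mathcal D\to0$.

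Let $n_w$ be the number of times $t<2N$ with $Y_t\in[w]$. By (G3), applied to the times $t\ge k$,
\[
 \sum_{w\in\cS}\E n_w\le A:=k+CN\sum_{w\in\cS}\P(w)=k+\e^{k(\tau+s-u)+o(k)} .
\]
The likelihood of a path is a product over $w$ of functions of $\xi_w$, so the coordinates remain independent given the past. Outside $\bigcup_{w\in\cS}[w]$, the next letter has the same conditional law under both hypotheses. At the $i$-th visit to $[w]$, the conditional probabilities of $a$ and $b$ are $g_\P(aY_t)+\zeta m_\iota$ and $g_\P(bY_t)-\zeta m_\iota$, where
\[
 m_\iota=\frac{\int y\,\Pi(y)\,\omega_\iota(\mathrm dy)}{\int\Pi(y)\,\omega_\iota(\mathrm dy)},\qquad \Pi(y)=\prod_{l=1}^{i-1}(1+\zeta\alpha_ly),
\]
and the numbers $\alpha_l\in[-C,C]$ are determined by the past. In the chain rule for $\mathcal D$, this step contributes at most $C\zeta^2|m_0-m_1|^2$. If $j=1$, we get $\mathcal D\le C\zeta^2A$, which tends to $0$ by~\eqref{tau}.

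Let $j\ge2$. Since the moments of order less than $j$ agree, $m_0=m_1$ for $i<j$. For any $i$, only the coefficients of $\Pi$ of degree at least $j-1$ contribute to the difference of the numerators or of the denominators. The denominators are at least $2^{-i}$, and so $|m_0-m_1|\le C^i\zeta^{j-1}$. Next, two visits to $[w]$ are more than $k-n$ steps apart, by the definition of $\cS$. By (G3), the probability of a return to $[w]$ from any point of $[w]$, within $2N$ steps, is at most
\[
 \lambda:=CN\max_{w\in\cS}\P(w_1^{k-n})=\e^{k(\tau-u)+o(k)} .
\]
This tends to $0$, because $s>2j\beta$ and~\eqref{tau} imply $\tau<u$. The strong Markov property gives $\sum_w\operatorname{Prob}(n_w\ge i)\le A\lambda^{i-1}$ for every $\xi$. Hence
\[
 \mathcal D\le\zeta^{2j}\sum_{i\ge j}C^iA\lambda^{i-1}\le o(1)+\e^{k(j\tau+s-ju-2j\beta)+o(k)},
\]
which tends to $0$ by~\eqref{tau}.

\item[Step 5: Conclusion.] By Step~4 and Pinsker's inequality, the two error probabilities of any test based on $x_1^N$ add up to at least $1-o(1)$. Consider the test that selects the $F_\iota$ closest to $T_N$. By Step~3, it is correct whenever $|T_N-\ep(\P_\xi)|\le N^{-\gamma}$, outside an event of probability $o(1)$. Therefore $\sup_\xi\P_\xi(|T_N-\ep(\P_\xi)|>N^{-\gamma})\ge\frac12-o(1)$. \qed
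\end{description}

\section{Generalizations}\label{sec-gen}

The same method gives the optimal exponents for the other two basic quantities. Here $\Omega$ need not be invariant under reversal.

\begin{theorem}\label{general}
Both parts of Theorem~\ref{main} hold, with estimators that depend only on $\cA$,
\begin{enumerate}
\item[a.] for the entropy $s(\P)$, with the exponent $\gamma_\beta(\P|\P)$;
\item[b.] for the relative entropy $\Sr(\P|\Q)$, estimated from two independent signals of length $N$, with the exponent $\min\{\gamma_\beta(\P|\Q),\gamma_\beta(\P|\P)\}$ and with neighbourhoods in $\cG_\beta\times\cG_\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow as in Section~\ref{sec-proof}, with the estimators $H_{N'}(x',x'')$ and $H_{N'}(x',y_1^{N'})-H_{N'}(x',x'')$. For the lower bounds we perturb only one source, so the other signal carries no information on the hypothesis. Put $\Phi(\P):=s(\P)+\P(f)$, with $f=0$ in Part~a and $f=\log g_\Q$ in Part~b. In Part~b, $\Phi=-\Sr(\,\cdot\,|\Q)$. Any $\gamma$ larger than the claimed exponent falls under one of three cases.

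\emph{Case 1: $\gamma>1/2$.} The function $\Phi$ has a unique maximizer, so it is not constant on $\cG_\beta$. On a suitable analytic path from $\P$ there is therefore an arbitrarily small $t_0>0$ at which $\Phi(\P_t)$ has nonzero derivative. Compare $t_0$ with $t_0+N^{-\gamma''}$, where $1/2<\gamma''<\gamma$. The values of $\Phi$ differ by at least $cN^{-\gamma''}$, while the chains of Step~4 satisfy $\mathcal D\le CN^{1-2\gamma''}\to0$. Step~5 applies.

\emph{Case 2: $\gamma_\beta(\P|\P)<\gamma\le1/2$.} Choose $j$ and $\mu$ with $\Gamma_j>0$, where $u=v=\Sc(\mu|\P)$. The quotient in~\eqref{gamma} is now at least $1/2$ for $j=1$, so $j\ge2$, and $s>2j\beta$ by~\eqref{jone}. Make $\mu$ ergodic as in Step~1, mixing it with $\P$. Choose $z,a,b$ with $a\ne b$ and $az,bz\in\Omega$. After adding a small multiple of $\chi_{z_1}$ to $g_\P$, we may assume that $g_\P(az)\ne g_\P(bz)$, and hence that this holds uniformly on some $[z_1^p]$. Perform Step~2. In the notation of Step~3,
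\[
 \Phi(\Q_t)=\Q_t(f-\cL_{\Q_t}\log g_{\Q_t}),\qquad f-\cL_{\Q_t}\log g_{\Q_t}=\sum_{i=0}^jt^i\psi_i+O(|t|^{j+1}\one_{[w]}).
\]
Here $\|\psi_i\|_{(k+1)}\le C$, the $\psi_i$ with $i\ge1$ vanish outside $[w]$, and for $x\in[w]$,
\[
 \psi_j(x)=-\frac{(-1)^jg_{\Q_0}(ax)^{1-j}+g_{\Q_0}(bx)^{1-j}}{j(j-1)} .
\]
This has a fixed sign and is bounded away from zero. By~\eqref{dyson}, the coefficient of $t^j$ in $\Phi(\Q_t)$ is $\sum_{i=0}^j\Q_0(\cT^i\psi_{j-i})$. Since $j\ge2$, the function $\cT^{i-1}\psi_{j-i}$ vanishes outside $[w]$ for every $i\ge1$. By Lemma~\ref{lem-response}.c, the coefficient is therefore $\Q_0(\psi_j)+o(\P(w))$. The coefficients of $t,\dots,t^{j-1}$ are $O(k^j\P(w))$, and the remainder is $O(k^{j+1}|t|^{j+1}\P(w))$. Powers of $k$ do not affect the exponential estimates, so Steps~3--5 apply with $\P(w)$ in place of $\hP(w)$.

\emph{Case 3: $\gamma_\beta(\P|\Q)<\gamma\le1/2$, in Part~b.} Keep $\P$ fixed and perturb $\Q$, with the pair $(\Q,\P)$ in the role of $(\P,\hP)$. As in Step~1, we obtain~\eqref{strict} except for the inequality $u>v$. The expression corresponding to~\eqref{nondeg} is $(-1)^jg_\P(az)g_\Q(az)^{-j}+g_\P(bz)g_\Q(bz)^{-j}$. It can be made nonzero by adding a small multiple of $\chi_{z_1}$ to $g_\Q$. Since $\Sr(\P|\Q_t)=-s(\P)-\P(\log g_{\Q_t})$, the expansion~\eqref{expansion} holds with $c_i=\P(\phi_i)$ exactly, and $u>v$ is not needed. The rest of the proof is unchanged.
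\end{proof}

For $\alpha\in(0,1)$, the R\'enyi entropy of $\P$ is $s_\alpha(\P)=(1-\alpha)^{-1}\sup_\mu[s(\mu)-\alpha\Sc(\mu|\P)]$. Setting $\gamma=1/2$ and $u=v$ in~\eqref{Gamma} gives the following criterion.

\begin{corollary}\label{cor-renyi}
The optimal exponent for the entropy at $\P\in\cG_\beta$ equals $1/2$ if and only if $s_{j/(2j-1)}(\P)\le2j\beta$ for all $j\ge2$. This holds at every $\P\in\cG_\beta$ if and only if $\beta\ge h/4$.
\end{corollary}

\section{Examples}\label{sec-ex}

\begin{description}
\item[Example 1. Markov measures.] A multi-step Markov measure with support $\Omega$ belongs to every $\cG_\beta$, and $\gamma_\beta(\P)\to1/2$ as $\beta\to\infty$. So the error of $E_N$ is almost surely at most $N^{-1/2+o(1)}$. This rate cannot be guaranteed without a bound on the order: if $\P$ is irreversible and $\beta\ge h/4$, the competitors $\P_\xi$ of Section~\ref{sec-proof} are themselves Markov measures, of order $O(\log N)$.

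For the walk on a ring of three sites that moves clockwise with probability $p$ and counterclockwise with probability $1-p$, and for $\theta=\operatorname{id}$, we have $h=\log2$ and
\[
 e(-q)=\log\big(p^{1+q}(1-p)^{-q}+(1-p)^{1+q}p^{-q}\big).
\]
With $p=0.9$ and $\beta=\log2$, the optimal exponent is about $0.21$ for the entropy production and $1/2$ for the entropy.

\item[Example 2. Hidden Markov measures.] Let $\P(a)=\pi P_{a_1}\cdots P_{a_n}\one$, where the matrices $P_a$ have strictly positive entries and their sum is stochastic with invariant vector $\pi$. If $\e^{-\beta}$ is at least the Birkhoff contraction coefficient of each $P_a$, then $\P\in\cG_\beta$. Thus $E_N$ converges at a polynomial rate, with no knowledge of the hidden states or of their number.

\item[Example 3. The measure of maximal entropy.] This measure is reversible and $\Sc(\mu|\P)=h$ for all $\mu$. Since $\Gamma_j$ increases with $s$, we may take $s=h$, and
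\[
 \gamma_\beta(\P)=\min_{j\in\nn}\frac{j\beta}{2\beta+(1-1/j)h}=\min\left\{\frac12,\frac{4\beta}{4\beta+h}\right\}.
\]
This is the classical exponent for smooth integral functionals of a density~\cite{BR88,BM95}, with entropy in place of dimension. It shows that the threshold $h/4$ in Corollary~\ref{cor-pressure} is sharp.

\item[Example 4. Bernoulli measures.] In contrast with Example~3, no fixed range of $j$ suffices in~\eqref{gamma} for all alphabets. Let $j\ge3$, $\alpha=(j-1)/(2j-3)$, $\beta=1$ and $\theta=\operatorname{id}$. Consider the Bernoulli measure with $d\ge2$ letters of probability $d^{-1/\alpha}$ and one letter carrying the remaining mass. Its R\'enyi entropies of order at least $\alpha$ are at most $3\log2$, while $s_{j/(2j-1)}\to\infty$ as $d\to\infty$. By the computation behind Corollary~\ref{cor-renyi}, all quotients of index less than $j$ are at least $1/2$, and for large $d$ some quotient of index $j$ is smaller.
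\end{description}

\section{Remarks}\label{sec-rem}

\begin{remark}\label{rem-earlier}
{\bf Earlier results on rates.} Gabrielli, Galves and Guiol~\cite{GGG03} proved a central limit theorem at scale $N^{-1/2}$ for the empirical conditional entropy on the full shift when $\beta>\log|\cA|$. In that range their conclusion is finer than our upper bound. Chazottes and Maldonado~\cite{CM11} obtained concentration bounds for entropy estimators of Gibbs measures. Minimax results are known for entropy and relative entropy of independent samples on large alphabets~\cite{JVHW15,HJW16,BZLV18}, and for the entropy of Markov chains with many states~\cite{H+18}. The corresponding problem for the entropy of stationary processes is described as largely open in~\cite{JVHW15}. Estimation of entropy production from a single signal is discussed from the physical side in~\cite{RP10}, and the sampling cost of rare reversed trajectories is a familiar theme there~\cite{Ja06}. Corollary~\ref{cor-pressure} quantifies this cost for arbitrary estimators.
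\end{remark}

\begin{remark}
{\bf Origin of the tools.} The use of upper decoupling to pass from one signal to the pair $\P\times\hP$ is taken from~\cite{CDEJR}. Expanding a functional around a preliminary estimate, with sample splitting, is a standard device for independent data~\cite{BM95,KP96,RLTV08}. Adaptation by thresholding goes back to~\cite{DJ94}, and lower bounds from priors with matching moments to~\cite{LNS99}. Apart from the centring of one-letter words, the quantities~\eqref{kappa} are Boolean cumulants~\cite{SW97}, and~\eqref{decay} is obtained by a Mayer expansion. What is new is the formula~\eqref{gamma}, the use of cumulants as estimable coordinates for a Gibbs measure, the estimate~\eqref{key} which handles all orders and scales at once, and the matching lower bound along a single trajectory.
\end{remark}

\begin{remark}
{\bf Scope.} We identify exponents, and we do not determine the factors $N^{o(1)}$. The estimator is explicit, but its direct evaluation takes $\exp(O(\log^2N))$ operations, and we make no claim about its performance on short signals. The consistency theorems of~\cite{CDEJR} cover many measures that are not Gibbs, and for these we obtain no rates.
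\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-cum}]
Uniqueness follows by induction on the length, since $Z_{|a|}$ is $\kappa(a)$ plus a polynomial in the values of $\kappa$ at shorter words. Fix $a\in\Omega_m$ and consider upper triangular matrices indexed by $\{0,\dots,m\}$. Let $\mathsf G_{ij}=1$ and $\mathsf R_{ij}=\rho(a_{i+1}^j)$ for $i\le j$. Let $\mathsf D_{ij}=\delta(a_{i+1}^j)$ and $\mathsf K_{ij}=\kappa(a_{i+1}^j)$ for $i<j$, with zero diagonals. Telescoping gives $\rho(b)=1+\sum_I\delta(b_I)$, that is, $\mathsf R=\mathsf G+\mathsf{GDG}$. Definition~\eqref{kappa} reads $\mathsf K=\mathsf D-\mathsf{DGD}+\mathsf{DGDGD}-\cdots$, a finite sum. Hence
\[
 \mathsf R^{-1}=(1+\mathsf{DG})^{-1}\mathsf G^{-1}=\mathsf G^{-1}-\mathsf K,\qquad\text{and so}\qquad \mathsf R=\sum_{r\ge0}\mathsf G(\mathsf{KG})^r .
\]
The $(0,m)$ entry of the last identity is the claim.
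\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-words}]
There is $L$ such that any two letters can be joined by a word of length $L$; fix one such word for each pair. Concatenate independent uniform elements of $D$, separated by these words, and average the resulting law over $n+L$ shifts. This gives $\mu\in\Pinv$ with $(n+L)s(\mu)=\log|D|$. By (G2), $(n+L)\Sc(\mu|\nu)=-|D|^{-1}\sum_{a\in D}\log\nu(a)+O(1)$. Since $s(\mu)$ and $\Sc(\mu|\nu)$ are bounded, $n+L$ may be replaced with $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-response}]
Write $\cL=\cL_{\Q_0}$ and $\cR=\cR_{\Q_0}$, and let $m\ge k$. The second bound in (G1) gives $\|\cL^nf\|_{(m)}\le C\|f\|_{(m)}$ for all $n$, and $\|\cL^mf\|\le C\|f\|_{(m)}$. Together with the first bound, this yields
\begin{equation}\label{scale}
 \|\cL^nf-\Q_0(f)\|_{(m)}\le C\min\{1,\e^{-c(n-m)}\}\|f\|_{(m)} .
\end{equation}
The function $\cT f$ equals $\cR f(ax)-\cR f(bx)$ for $x\in[w]$ and vanishes elsewhere. Hence $\|\cT f\|_{(m)}\le Cm\|f\|_{(m)}$. By~\eqref{resolvent}, $\Q_t(f)=\Q_0(f)+t\Q_t(\cT f)$, and iteration gives~\eqref{dyson}. This proves Part~a, and Part~b for $\Q_t$.

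For $\hQ_t$, write $f=\sum_{m>k}f_m$, where $f_m$ depends only on $x_1^m$ and $\|f_m\|_\infty\le C\e^{-\beta(m-k)}$. The function $f_m^*(x):=f_m(\widehat{x_1^m})$ satisfies $\hQ_t(f_m)=\Q_t(f_m^*)$ and $\|f_m^*\|_{(m)}=\|f_m\|_\infty$. Apply~\eqref{dyson} to each $f_m^*$ and sum over $m$. Part~b follows because $\sum_{m>k}m^{j+1}\e^{-\beta(m-k)}\le Ck^{j+1}$.

For Part~c, we may assume that $k\ge4$. Let $x\in[w]$, so that $\cT f(x)=\sum_{n\ge0}[\cL^nf(ax)-\cL^nf(bx)]$. We have $|\cL^nf|\le\cL^n\one_{[w]}$. If $n+1\le k/2$, the right-hand side vanishes at $ax$ and $bx$, since otherwise $w$ would have period $n+1$. For larger $n$ it is at most $C\Q_0(w_1^{\lfloor k/2\rfloor-1})\le C\e^{-ck}$, by (G3) and (G2). Use this bound for $n\le2k$, and~\eqref{scale} with $m=k+1$ for $n>2k$.
\end{proof}

\end{document}
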